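# Inclusive $\Xi_{bc}$ and $\Omega_{bc}$ lifetimes from spin symmetry and measured charm lifetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lifetimes of the mixed ground states $\Xi_{bc}^+$ and $\Omega_{bc}^0$ from the measured lifetimes of $\Xi_{cc}^{++}$ and $\Omega_c^0$. The charm-decay width depends on the $bc$-diquark mixing angle only through the probability that the charm and light quarks form a spin singlet. This leads to relations in which data replace the partonic charm width and most of the spectator effects. We find
$$
\tau(\Xi_{bc}^+)=0.359^{+0.043}_{-0.035}{}^{+0.004}_{-0.008}\ {\rm ps},\qquad
\tau(\Omega_{bc}^0)=0.237^{+0.034}_{-0.026}{}^{+0.007}_{-0.005}\ {\rm ps}.
$$
The first errors cover both the bag model and the nonrelativistic quark model. They are $1.8$–$2.4$ times smaller than those of either model in the recent analysis of Cheng, Liu and Xu. The second errors come from changing the angle by $\pm10^\circ$. We also obtain the angular dependence in closed form. With the inputs of that analysis, mixing shortens the $\Omega_{bc}^0$ lifetime by about $6\%$ rather than $18\%$–$19\%$. For $\Xi_{bc}^0$ we do not improve the absolute precision, but we derive a relation that fixes its lifetime once that of $\Xi_{cc}^+$ is measured.

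## 1 Introduction

A $bcq$ baryon can decay through either heavy quark, and charm decay supplies about two thirds or more of its width. This is the part over which the heavy-quark expansion (HQE) has least control. The partonic term scales as $m_c^5$ and receives large QCD corrections. The dimension-seven spectator terms can reach half the size of the dimension-six ones [1, 2].

No $bcq$ baryon has been observed, and the limits set by searches depend on the assumed lifetime [3]. Several related lifetimes are known [4, 5]:
$$
\begin{aligned}
\tau(\Xi_{cc}^{++})&=256\pm27\ {\rm fs}, & \tau(\Omega_c^0)&=274\pm10\ {\rm fs},\\
\tau(\Xi_c^+)&=453\pm5\ {\rm fs}, & \tau(\Xi_c^0)&=149.8\pm1.9\ {\rm fs}.
\end{aligned}\tag{1.1}
$$

The weakly decaying $bcq$ state is a mixture of the two diquark spins,
$$
|{\cal B}_{bc}(\phi)\rangle=\cos\phi\,|S_{bc}=1\rangle+\sin\phi\,|S_{bc}=0\rangle. \tag{1.2}
$$
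Dulibić, Melić and Nišandžić [2] treated the two pure states. Cheng, Liu and Xu (CLX) [1] included the mixing, at the benchmark angles $\phi_0=-23.0^\circ$ for $\Xi_{bc}$ and $-23.5^\circ$ for $\Omega_{bc}$. They used the homogeneous bag model (HBM) and a Gaussian nonrelativistic quark model (NRQM).

**Table 1.** Predicted lifetimes in ps, without mixing-angle errors. Earlier results are quoted from the compilation in Ref. [1].

| | $\Xi_{bc}^+$ | $\Xi_{bc}^0$ | $\Omega_{bc}^0$ |
|---|---|---|---|
| Karliner, Rosner ('14) [6] | $0.244$ | $0.093$ | – |
| Berezhnoy et al. ('18) [7] | $0.24\pm0.02$ | $0.22\pm0.02$ | $0.18\pm0.01$ |
| Cheng, Xu ('19) [8] | $0.409$–$0.607$ | $0.093$–$0.118$ | $0.168$–$0.370$ |
| Dulibić et al. ('26), $S_{bc}=1$ [2] | $0.32\pm0.03$ | $0.09\pm0.02$ | $0.20\pm0.03$ |
| CLX ('26), HBM [1] | $0.421^{+0.098}_{-0.093}$ | $0.075^{+0.035}_{-0.017}$ | $0.223^{+0.074}_{-0.046}$ |
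| CLX ('26), NRQM [1] | $0.367^{+0.076}_{-0.070}$ | $0.100^{+0.032}_{-0.014}$ | $0.229^{+0.066}_{-0.042}$ |
| This work | $0.359^{+0.043}_{-0.035}$ | Eq. (4.5) | $0.237^{+0.034}_{-0.026}$ |

The errors in Table 1 do not all mean the same thing. Those of Ref. [7] accompany a fit of quark masses, and its nearly equal $\Xi_{bc}$ lifetimes are not supported by later work. Those shown for Ref. [2] are parametric and exclude the renormalization-scale uncertainty. CLX vary the quark masses and hadronic inputs, but not the short-distance scales, and their budget has no separate entry for truncating the HQE.

In this work we take the bulk of the charm width from Eq. (1.1) and calculate only the differences between baryons. The spin relations we derive are exact under the stated assumptions. The numerical differences remain model estimates, and we give their errors item by item.

Several ingredients are known. The symmetry between doubly heavy baryons goes back to Savage and Wise [9]. Roberts and Pervin [10] and Albertus, Hernández and Nieves [11] found that the physical $bcq$ states have nearly definite $cq$ spin. The three-spin mass operator is standard [6, 12], and the pair-spin matrices below are equivalent to those of Ref. [1]. Mixing in inclusive $b\to c$ decay was studied in Ref. [13].

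Calibrating the HQE on data also has precedents. Voloshin [14] extracted four-quark matrix elements from charmed-baryon lifetimes. Reference [6] normalized $W$-exchange to the $\Xi_c$ lifetimes, and Ref. [7] fitted quark masses to $\tau(\Xi_{cc}^{++})$. To our knowledge, the width relations for the mixed states, the bound (2.9) and the resulting predictions are new.

Section 2 derives the angular dependence and the width relations. Section 3 fixes the hadronic inputs. Section 4 gives the numerical results, and Sec. 5 concludes.

## 2 Theoretical framework

The ground multiplet is the product of three spins $1/2$, carried by $b$, $c$ and the light degrees of freedom $q$. We use the phases of Ref. [1]. In the order $(b,c,q)$,
$$
|1\rangle=\frac{2|{\uparrow\uparrow\downarrow}\rangle-|{\uparrow\downarrow\uparrow}\rangle-|{\downarrow\uparrow\uparrow}\rangle}{\sqrt6},\qquad
|0\rangle=\frac{|{\uparrow\downarrow\uparrow}\rangle-|{\downarrow\uparrow\uparrow}\rangle}{\sqrt2}. \tag{2.1}
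$$
Let $\Pi_c$, $\Pi_b$ and $\Pi_h$ be the singlet projectors $(1-\boldsymbol\sigma_i\cdot\boldsymbol\sigma_j)/4$ of the pairs $cq$, $bq$ and $bc$. They annihilate the $J=3/2$ state. In the basis $(|1\rangle,|0\rangle)$,
$$
\Pi_c=\frac14\begin{pmatrix}3&-\sqrt3\\-\sqrt3&1\end{pmatrix},\quad
\Pi_b=\frac14\begin{pmatrix}3&\sqrt3\\ \sqrt3&1\end{pmatrix},\quad
\Pi_h=\begin{pmatrix}0&0\\0&1\end{pmatrix}. \tag{2.2}
$$
The singlet probabilities in the state (1.2) are therefore
$$
p_c=\cos^2(\phi+30^\circ),\qquad p_b=\cos^2(\phi-30^\circ),\qquad p_h=\sin^2\phi. \tag{2.3}
$$

A Hermitian operator that is invariant under rotations and time reversal consists of a real symmetric $2\times2$ matrix for $J=1/2$ and one number for $J=3/2$. It has four parameters. The operators $1,\Pi_c,\Pi_b,\Pi_h$ are linearly independent, so they form a basis. The width thus has the form
$$
\Gamma(\phi)=\Gamma_T+\Delta_c\,p_c+\Delta_b\,p_b+\Delta_h\,p_h. \tag{2.4}
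$$
If the multiplet has a common spatial wave function, as in both models of Ref. [1], an operator acting on one pair contributes only to the slope $\Delta$ of that pair.

Put $\psi=\phi+30^\circ$. The three quantities $2p-1$ equal $\cos2\psi$, $\cos(2\psi-120^\circ)$ and $\cos(2\psi-240^\circ)$. Hence, with $\omega=e^{2\pi i/3}$,
$$
\Gamma(\phi)=\bar\Gamma+D\cos2(\phi-\phi_{\min}),\qquad
2D\,e^{2i(\phi_{\min}+30^\circ)}=\Delta_c+\omega\Delta_b+\omega^2\Delta_h. \tag{2.5}
$$
Here $D\ge0$, and the lifetime is shortest at $\phi_{\min}$. The imaginary part gives a sum rule that does not involve $\Delta_c$:
$$
\Delta_h-\Delta_b=-\frac{4D}{\sqrt3}\sin(2\phi_{\min}+60^\circ). \tag{2.6}
$$

We split the width as $\Gamma=\Gamma_c+\Gamma_b+\Gamma_{bc}$, where the last term is the heavy–heavy spectator contribution to $b$ decay. At leading order in $1/m_b$, the $b$ spin commutes with both the strong Hamiltonian and the charm-decay Hamiltonian. The charm-width operator then commutes with the $b$ spin and with the spin $j=0,1$ of the rest of the baryon. By Schur's lemma it is a constant $\gamma_j$ for each $j$, so
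$$
\Gamma_c(\phi)=\gamma_0\,p_c+\gamma_1(1-p_c),\qquad \gamma_0,\gamma_1\ge0. \tag{2.7}
$$
The constants are nonnegative because they are decay rates. No expansion in $\alpha_s$ or $1/m_c$ has been used.

It follows that $\Gamma_c$ is stationary at $-30^\circ$ and $60^\circ$ for every light flavor. By Eq. (2.2), its interference term is fixed by the two pure configurations:
$$
(\Gamma_c)_{01}=-\frac{\sqrt3}{2}\left[(\Gamma_c)_{11}-(\Gamma_c)_{00}\right]. \tag{2.8}
$$
Moreover, $\Gamma_c(0)=(3\gamma_0+\gamma_1)/4$. The ratio $\Gamma_c(\phi)/\Gamma_c(0)$ is then a weighted mean of $4p_c/3$ and $4(1-p_c)$, with weights proportional to $3\gamma_0$ and $\gamma_1$. For $-60^\circ\le\phi\le0$ we have $p_c\ge3/4$, and therefore
$$
4(1-p_c)\le\frac{\Gamma_c(\phi)}{\Gamma_c(0)}\le\frac43\,p_c\le\frac43. \tag{2.9}
$$

We now connect $\Gamma_c$ to data. In $\Xi_{cc}$ and $\Omega_c$, two identical quarks of total spin one couple to a third quark to give $J=1/2$. Each of the two charm–light pairs then has singlet probability $3/4$, as in ${\cal B}_{bc}(0)$. If the charm quark had the same spatial environment in $ccq$ and $bcq$, we would have $\Gamma_c(0)=\Gamma({\cal B}_{cc})/2$. Equation (2.9) would then give $\Gamma_c({\cal B}_{bc})\le\frac23\Gamma({\cal B}_{cc})$.

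To correct for the different environments we use the valence HQE. The width per charm quark is a two-quark term plus one spectator term for each light valence quark. We write the latter in ${\cal B}_{bc}$ as $W_q(p_c)=w_q+(p_c-\frac34)\Delta_c^q$. The small chromomagnetic contribution to the slope is neglected and is covered by the errors below. Then
$$
\begin{aligned}
\Gamma_c(\Xi_{bc}^+)&=G+W_u(p_c), &
\tfrac12\Gamma(\Xi_{cc}^{++})&=G-\delta_1+\frac{w_u}{r_u}-\eta_u,\\
\Gamma_c(\Omega_{bc}^0)&=G'+W_s(p_c), &
\Gamma(\Omega_c^0)&=G'-\delta_2+\frac{2(w_s-\eta_s)}{r_s}.
\end{aligned}\tag{2.10}
$$
The new quantities are defined as follows.

- $G$ and $G'$ are the two-quark terms of $\Xi_{bc}$ and $\Omega_{bc}$. They exceed those of the reference baryons, per charm quark, by $\delta_1$ and $\delta_2$.
- $r_q$ is the charm–light overlap in ${\cal B}_{bc}$ divided by that in the reference baryon. We define it through the $(V-A)\times(V-A)$ matrix element per pair at equal singlet probability.
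- $\eta_q$ is the remainder of the spectator term that does not scale with this overlap.

Eliminating $G$ and $w_s$ gives our two main relations,
$$
\boxed{\ \Gamma_c(\Xi_{bc}^+)=\tfrac12\Gamma(\Xi_{cc}^{++})+\delta_1+\Big(1-\frac1{r_u}\Big)w_u+\Big(p_c-\frac34\Big)\Delta_c^u+\eta_u\ } \tag{2.11}
$$
$$
\boxed{\ \Gamma_c(\Omega_{bc}^0)=\frac{r_s}{2}\left[\Gamma(\Omega_c^0)+\delta_2\right]+\Big(1-\frac{r_s}{2}\Big)G'+\Big(p_c-\frac34\Big)\Delta_c^s+\eta_s\ } \tag{2.12}
$$
where
$$
G'=\tfrac12\Gamma(\Xi_{cc}^{++})+\delta_1-\frac{w_u}{r_u}+\eta_u+(G'-G). \tag{2.13}
$$
The measured widths supply every contribution common to all charm quarks, including the partonic width to all orders in $\alpha_s$. The data also replace $w_s$, in which large dimension-six and dimension-seven terms cancel.

For $\Xi_{bc}^0$ we use isospin differences, from which the two-quark terms drop out. The function $W_d-W_u$ is linear in $p_c$, so we write it as a multiple of $t+p_c$. If it scales with the overlap, then
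$$
\Gamma_c(\Xi_{bc}^0)-\Gamma_c(\Xi_{bc}^+)=\frac{r_u}{2}\,\frac{t+p_c}{t+3/4}\left[\Gamma(\Xi_{cc}^+)-\Gamma(\Xi_{cc}^{++})\right]. \tag{2.14}
$$

## 3 Hadronic inputs for the width relations

**Mixing angle.** We keep the benchmarks of Ref. [1]. They give $(p_c,p_b,p_h)=(0.985,0.362,0.153)$ for $\Xi_{bc}$ and $(0.987,0.354,0.159)$ for $\Omega_{bc}$.

Lattice splittings provide an independent check. Write the mass operator as $M_0-2(A\Pi_c+B\Pi_b+C\Pi_h)$. By Eq. (2.5), its lowest state has
$$
\tan2(\phi+30^\circ)=\frac{\sqrt3\,(B-C)}{2A-B-C}. \tag{3.1}
$$
We estimate $3A$ and $3B$ from the $\Xi_{cc}$ and $\Xi_{bb}$ hyperfine splittings, $83(9)$ and $35(8)$ MeV [15]. We estimate $3C$ from the $\Omega_{ccb}$ splitting, $21$ MeV [16]. Allowing a further $20\%$ error on $A$ and $B$, and $4$ MeV on $C$, gives $\phi=-24^\circ\pm7^\circ$.

**Charm–light slopes.** Let $L$, $S$ and $P$ be the left-handed-current, scalar and pseudoscalar four-quark matrix elements of Ref. [1]. Its unflip and flip spin coefficients equal $1-2p$ and $(1+2p)/3$ for a pair with singlet probability $p$. Its HBM values then read, in $10^{-3}\,{\rm GeV}^3$,
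$$
\begin{aligned}
cq:\quad& L=-0.20-31.60p, && L-S+P=-7.07-20.13p,\\
cs:\quad& L=-0.07-33.73p, && L-S+P=-7.63-20.47p, && S+P=6.63-15.13p.
\end{aligned}\tag{3.2}
$$
In the NRQM, with $Z_{ij}=|\psi_{ij}(0)|^2$,
$$
L=-4Z_{ij}\,p,\qquad S=Z_{ij}(1-2p),\qquad P=0. \tag{3.3}
$$

At leading order, $W$-exchange is proportional to $(k_c+k_q)^2L$, where $k_c$ and $k_q$ are the quark momenta. Pauli interference contracts the two currents with $k^2g^{\mu\nu}-k^\mu k^\nu$, where $k=k_c-k_q$. The equations of motion reduce this to
$$
m_c^2(L-S+P)-2m_c\left[E_qL-m_q(S+P)\right] \tag{3.4}
$$
through dimension seven. As in Ref. [1], we take $m_{u,d}=0$ in this expression, $E_s=0.50$ GeV, and $m_s=0.279$ GeV (HBM) or $0.450$ GeV (NRQM).

The term of dimension $n$ is thus proportional to $t_n+p_c$ with a known $t_n$. Its slope follows from its value $W^{(n)}$ at the benchmark:
$$
\Delta_c^q=\frac{W_q^{(6)}}{t_6+p_c}+\frac{W_q^{(7)}}{t_7+p_c}. \tag{3.5}
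$$
Table 2 gives the results. We use the leading-order, Cabibbo-favored spin structure for $t_n$.

**Table 2.** Benchmark widths from Ref. [1] and the slopes derived from them, in ${\rm ps}^{-1}$. The $t_n$ are dimensionless.

| Model | State | $\Gamma$ | $W^{(6)}$ | $W^{(7)}$ | $t_6$ | $t_7$ | $\Delta_c$ |
|---|---|---|---|---|---|---|---|
| HBM | $\Xi_{bc}^+$ | 2.38 | −1.12 | 0.59 | 0.351 | 0.006 | −0.24 |
| | $\Xi_{bc}^0$ | 13.31 | 8.07 | 2.38 | 0.006 | 0.006 | 10.54 |
| | $\Omega_{bc}^0$ | 4.49 | 3.63 | −2.01 | 0.373 | 0.149 | 0.90 |
| NRQM | $\Xi_{bc}^+$ | 2.72 | −0.74 | 0.40 | 0.5 | 0 | −0.09 |
| | $\Xi_{bc}^0$ | 9.99 | 5.38 | 1.59 | 0 | 0 | 7.08 |
| | $\Omega_{bc}^0$ | 4.36 | 2.67 | −1.34 | 0.5 | 0.409 | 0.84 |

We average the two models. We assign independent errors of $30\%$ to each dimension-six part and $50\%$ to each dimension-seven part. These parts are $(-0.77,0.38)$ for $w_u$, $(-0.67,0.50)$ for $\Delta_c^u$ and $(2.23,-1.36)$ for $\Delta_c^s$. In ${\rm ps}^{-1}$,
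$$
w_u=-0.40\pm0.30,\qquad \Delta_c^u=-0.17\pm0.32,\qquad \Delta_c^s=0.87\pm0.95. \tag{3.6}
$$
Next-to-leading-order corrections at dimension seven have recently been calculated [17]. We do not include them. They would affect only the correction terms in Eqs. (2.11)–(2.13).

**Overlap ratios.** In the HBM, the two pairs together give $L=-37.45\times10^{-3}\,{\rm GeV}^3$ in $\Xi_{cc}$ [5] and $-31.63\times10^{-3}\,{\rm GeV}^3$ in $\Omega_c$ [18]. Comparison with Eq. (3.2) at $p=3/4$ gives $r_u=1.28$ and $r_s=1.60$.

For two quarks of mass $m$ and a third of mass $m'$, the Gaussian model of Ref. [1] has
$$
\alpha_\rho=0.42\Big(\frac{m}{m_c}\Big)^{1/4}{\rm GeV},\quad
\alpha_\lambda=\Big[\frac{16m'}{3(2m+m')}\Big]^{1/4}\alpha_\rho,\quad
Z_{cq}=\Big[\frac{\pi}{\alpha_\lambda^2}+\frac{\pi}{4\alpha_\rho^2}\Big]^{-3/2}. \tag{3.7}
$$
With $(m_{u,d},m_s,m_c)=(0.33,0.45,1.60)$ GeV, the overlaps in $\Xi_{cc}$ and $\Omega_c$ are $6.2$ and $7.3$ in units of $10^{-3}\,{\rm GeV}^3$. Those in $\Xi_{bc}$ and $\Omega_{bc}$ are $5.3$ and $6.2$ [1]. Thus $r_u\simeq r_s\simeq0.85$.

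The two models deviate from unity in opposite directions. We span both:
$$
1/r_u=0.98\pm0.20,\qquad r_s=1.2\pm0.4. \tag{3.8}
$$
As a check, a contact hyperfine interaction makes the $\Omega_{cc}/\Omega_c$ overlap ratio equal to the ratio of their splittings, $84/70.7=1.19$ [15, 19]. Multiplying by a $bc/cc$ ratio of $0.85$–$1.28$ gives $r_s=1.0$–$1.5$.

In the HBM, $(L-S+P)/L$ differs by about $2\%$ or less between each $bcq$ baryon and its reference baryon [5, 18]. In the NRQM it is identical. The main source of $\eta_q$ should therefore be the quark energies at dimension seven. The dimension-seven parts of $w_u$ and $w_s$ are $0.38$ and $-1.35\ {\rm ps}^{-1}$. Allowing a $20\%$ difference between baryons gives
$$
\eta_u=0\pm0.08\ {\rm ps}^{-1},\qquad \eta_s=0\pm0.27\ {\rm ps}^{-1}. \tag{3.9}
$$

**Bottom decays.** We take $\Gamma_b=0.69\ {\rm ps}^{-1}$ for $\Xi_{bc}^+$ and $0.64\ {\rm ps}^{-1}$ for the neutral states [1], with a $5\%$ error. Their spectator parts are $+0.04$ and $-0.01\ {\rm ps}^{-1}$. The argument leading to Eq. (3.5) gives $\Delta_b\simeq0.10$ and $-0.01\ {\rm ps}^{-1}$.

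For $\Gamma_{bc}$ we insert Eq. (3.3) into the tree-level heavy–heavy operator [1, 8]. The color-rearranged matrix elements have the opposite sign. With $s_\pm=(m_b\pm m_c)^2$,
$$
\begin{aligned}
\Gamma_{bc}=\frac{G_F^2|V_{cb}|^2}{6\pi}Z_{bc}\Big\{&12(C_1-C_2)^2\Big(1-\frac{m_c^2}{s_+}\Big)^2s_+\,p_h\\
&+s_-\sum_iK_i(1-y_i)^2\big[1+2y_i+2(1-y_i)p_h\big]\Big\}.
\end{aligned}\tag{3.10}
$$
Here $y_i=m_i^2/s_-$. For $i=u,c$ we have $K_i=3C_1^2+2C_1C_2-C_2^2$, and for $i=e,\mu,\tau$ we have $K_i=1$.

We use $(C_1,C_2)=(1.138,-0.306)$, $(m_b,m_c)=(4.70,1.59)$ GeV and $|V_{cb}|=0.0415$. The braces equal $(81.4+996\,p_h)\,{\rm GeV}^2$, so
$$
\Gamma_{bc}=(1.54+18.8\,p_h)\,\frac{Z_{bc}}{{\rm GeV}^3}\ {\rm ps}^{-1}. \tag{3.11}
$$
The overlaps of Ref. [1], including its evolution factor $1.29$, lie between $0.014$ and $0.024\ {\rm GeV}^3$. They give $\Gamma_{bc}=0.06$–$0.11\ {\rm ps}^{-1}$, about half of the values tabulated there. We have not traced this difference.

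An upper estimate follows from the $B_c$ meson, whose overlap is $f_{B_c}^2M_{B_c}/12=0.095\ {\rm GeV}^3$ [20]. In a potential $\lambda r^\nu$ with reduced mass $\mu$, the overlap scales as $(\mu\lambda)^{3/(2+\nu)}$ [21]. The diquark has half the color factor, which reduces the overlap by at least a factor of two for $\nu\le1$. We therefore use
$$
Z_{bc}=0.031\pm0.017\ {\rm GeV}^3. \tag{3.12}
$$
The resulting range, $\Gamma_{bc}=0.06$–$0.21\ {\rm ps}^{-1}$, also covers the values tabulated in Ref. [1].

**Two-quark differences.** These have the form
$$
\delta_i=-g_\pi\,\delta\mu_\pi^2+g_G\,\delta\mu_G^2+g_D\,\delta\rho_D^3. \tag{3.13}
$$
We quote widths in ${\rm ps}^{-1}$ and matrix elements in powers of GeV.

The two-quark terms of Ref. [1] correspond to a partonic width of about $2.4$. With the kinetic mass $m_c=1.4$ GeV, this gives $g_\pi=2.4/(2m_c^2)=0.6$. Per charm quark, $\mu_\pi^2(\Xi_{bc})-\mu_\pi^2(\Xi_{cc})$ is $0.510-0.441$ in the HBM and $0.337-0.311$ in the NRQM. For $\Omega_{bc}$ and $\Omega_c$ the differences are $0.490-0.407$ and $0.339-0.259$. We adopt the wider ranges $0.05\pm0.10$ and $0.08\pm0.15$.

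At leading order $g_G\simeq-0.1$, and the models give $|\delta\mu_G^2|\lesssim0.1$. We allow $|g_G|\le0.5$ and assign $0\pm0.05$ to this term.

The Darwin term adds about $30\%$ to a leading-order charm width of about $1\ {\rm ps}^{-1}$ when $\rho_D^3=0.075$ [22]. We take $g_D=4\pm2$. The gluon equation of motion and Eq. (3.3) give
$$
\rho_D^3=\frac{4\pi\alpha_s}{3}\sum_fZ_{cf}=1.76\sum_fZ_{cf}\qquad(\alpha_s=0.42). \tag{3.14}
$$
The sum runs over both other valence quarks, including a heavy one.

The scaling law above gives $1-Z_{cc}/Z_{bc}=0.37\pm0.10$ for a reduced-mass ratio of $1.52$ and $0\le\nu\le2$. The light-quark part of the sum is negligible in $\delta_1$. In $\delta_2$ it averages to $-0.005$ over the two models. Therefore
$$
\begin{aligned}
\delta_1&=-0.030+7.04\times0.37\,Z_{bc}=0.051,\\
\delta_2&=-0.048+7.04\,(Z_{bc}-0.005)=0.135.
\end{aligned}\tag{3.15}
$$
Finally, $G'-G=0.025$, the average of the two models in Ref. [1].

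## 4 Numerical results and discussion

Equations (2.11)–(2.13) give, in ${\rm ps}^{-1}$,
$$
\begin{aligned}
\Gamma_c(\Xi_{bc}^+)&=1.953+0.051-0.008-0.040=1.956,\\
G'&=1.953+0.051+0.392+0.025=2.421,\\
\Gamma_c(\Omega_{bc}^0)&=0.6\,(3.650+0.135)+0.4\times2.421+0.206=3.445.
\end{aligned}\tag{4.1}
$$
Adding $\Gamma_b$ and $\Gamma_{bc}=0.14\ {\rm ps}^{-1}$, we obtain
$$
\Gamma(\Xi_{bc}^+)=2.78\pm0.30\ {\rm ps}^{-1},\qquad \Gamma(\Omega_{bc}^0)=4.23\pm0.53\ {\rm ps}^{-1}. \tag{4.2}
$$

Table 3 lists the errors. We vary $Z_{bc}$ simultaneously in $\Gamma_{bc}$, $\delta_1$ and $\delta_2$. Where $r_u$ or $r_s$ multiplies another uncertain quantity, we keep the product of the two variances. For $\Omega_{bc}^0$, the kinetic and chromomagnetic errors from $\delta_1$ are added linearly to those from $\delta_2$.

**Table 3.** Errors on the total widths at fixed angle, in ${\rm ps}^{-1}$.

| Source | $\Xi_{bc}^+$ | $\Omega_{bc}^0$ |
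|---|---|---|
| $\tau(\Xi_{cc}^{++})$ | 0.21 | 0.08 |
| $\tau(\Omega_c^0)$ | – | 0.08 |
| $r_u$ and $w_u$ | 0.10 | 0.12 |
| $r_s$ | – | 0.29 |
| $\Delta_c$ | 0.08 | 0.23 |
| $\eta_u$ and $\eta_s$ | 0.08 | 0.27 |
| $Z_{bc}$ | 0.12 | 0.17 |
| $g_D$ and $Z_{cc}/Z_{bc}$ | 0.05 | 0.07 |
| Kinetic and chromomagnetic terms | 0.08 | 0.09 |
| $\Gamma_b$ ($5\%$) and coefficient of $\Gamma_{bc}$ ($30\%$) | 0.05 | 0.05 |
| Sum in quadrature | 0.30 | 0.53 |

The lifetimes are
$$
\tau(\Xi_{bc}^+)=0.359^{+0.043}_{-0.035}{}^{+0.004}_{-0.008}\ {\rm ps},\qquad
\tau(\Omega_{bc}^0)=0.237^{+0.034}_{-0.026}{}^{+0.007}_{-0.005}\ {\rm ps}. \tag{4.3}
$$
The second errors follow from Eq. (2.4) at $\phi_0\pm10^\circ$.

Both results are compatible with those of CLX. The fixed-angle intervals are narrower than their HBM and NRQM intervals by factors of $2.4$ and $1.9$ for $\Xi_{bc}^+$, and $2.0$ and $1.8$ for $\Omega_{bc}^0$. Our intervals also include the spread between the models and an allowance for higher orders.

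These errors are estimates based on the ranges in Sec. 3, not statistical confidence intervals. The gain survives if the $30\%$ and $50\%$ assignments behind Eq. (3.6) are doubled. The errors in Eq. (4.2) then become $0.34$ and $0.70\ {\rm ps}^{-1}$, or $12\%$ and $17\%$. The corresponding errors of CLX are $20\%$–$27\%$.

We next examine the angular dependence. For a direct comparison, Table 4 uses the matrix elements and benchmark widths of CLX in Eqs. (2.4), (2.5), (3.5) and (3.11).

**Table 4.** Slopes in ${\rm ps}^{-1}$, angle of shortest lifetime, and effect of mixing. The values reported in Ref. [1] are in parentheses.

| Model | State | $\Delta_c$ | $\Delta_b$ | $\Delta_h$ | $\phi_{\min}$ | $\tau(\phi_0)/\tau(0)-1$ |
|---|---|---|---|---|---|---|
| HBM | $\Xi_{bc}^+$ | −0.24 | 0.10 | 0.28 | 70° (53°) | +2% (+10%) |
| | $\Xi_{bc}^0$ | 10.54 | −0.01 | 0.28 | −31° (−30°) | −19% (−18%) |
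| | $\Omega_{bc}^0$ | 0.90 | −0.01 | 0.26 | −38° (−47°) | −6% (−19%) |
| NRQM | $\Xi_{bc}^+$ | −0.09 | 0.10 | 0.44 | 80° (63°) | 0% (+5%) |
| | $\Xi_{bc}^0$ | 7.08 | −0.01 | 0.44 | −32° (−31°) | −17% (−17%) |
| | $\Omega_{bc}^0$ | 0.84 | −0.01 | 0.44 | −46° (−48°) | −6% (−18%) |

We reproduce the $\Xi_{bc}^0$ results. For the other two baryons the effect of mixing is much smaller, because the dimension-seven slope cancels more than half of the dimension-six slope. Even setting $t_6=0$ would raise the $\Omega_{bc}^0$ effect only to $11\%$.

The sum rule (2.6) tests this disagreement without any charm-decay coefficient. The reported shifts and extrema determine
$$
D=\frac{\Gamma(\phi_0)-\Gamma(0)}{\cos2(\phi_0-\phi_{\min})-\cos2\phi_{\min}}. \tag{4.4}
$$
The HBM numbers of Ref. [1] give $D=0.39\ {\rm ps}^{-1}$ for $\Xi_{bc}^+$ and $1.13\ {\rm ps}^{-1}$ for $\Omega_{bc}^0$. They imply $\Delta_h-\Delta_b=-0.2$ and $+1.5\ {\rm ps}^{-1}$, respectively. The NRQM numbers imply $+0.1$ and $+1.4\ {\rm ps}^{-1}$.

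However, the two baryons have the same heavy–heavy operator and nearly the same $bc$ overlap, and their $\Delta_b$ differ by only $0.1\ {\rm ps}^{-1}$. Rounding accounts for about another $0.1\ {\rm ps}^{-1}$. The two reported curves therefore cannot both follow from the operators and matrix elements of Ref. [1]. Equation (4.3) does not use these curves. If the discrepancy also affects the benchmark widths in Table 2, the induced changes in $w_u$ and $\Delta_c^{u,s}$ lie within the errors of Eq. (3.6).

We turn finally to $\Xi_{bc}^0$. Table 2 gives $t\simeq0.03$ in both models, and we allow $0\le t\le0.2$. The spin factor $(t+p_c)/(t+3/4)$ then varies only between $1.25$ and $1.31$. With $r_u=0.85$–$1.28$, Eq. (2.14) becomes
$$
\Gamma(\Xi_{bc}^0)=\Gamma(\Xi_{bc}^+)-0.05\ {\rm ps}^{-1}+(0.68\pm0.14)\left[\Gamma(\Xi_{cc}^+)-\Gamma(\Xi_{cc}^{++})\right]. \tag{4.5}
$$
The constant is the difference in $\Gamma_b$. The $\Xi_{cc}^+$ has been observed, but its lifetime has not been measured [23]. For illustration, the predicted value of $47$ fs [5] would give $\tau(\Xi_{bc}^0)=0.069^{+0.014}_{-0.010}$ ps.

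Existing data allow only a rougher estimate. In $\Xi_c$ the light pair has spin zero, so the single $cu$ or $cd$ pair has $p=1/4$. The right side of Eq. (2.14) can then be replaced by
$$
r_d\,\frac{t+p_c}{t+1/4}\left[\Gamma(\Xi_c^0)-\Gamma(\Xi_c^+)\right]. \tag{4.6}
$$
The width difference is $4.47\ {\rm ps}^{-1}$, and the spin factor lies between $2.6$ and $3.9$. The overlap ratio $r_d$ is $1.66$ in the HBM [18] and $0.87$ from Eq. (3.7) with two nonstrange quarks. Using the midpoints and half-ranges gives $\tau(\Xi_{bc}^0)=0.047^{+0.023}_{-0.012}$ ps.

This suggests that direct calculations underestimate $W$-exchange. The extrapolation in $p$ is long, and no hyperfine splitting checks the $\Xi_c$ overlap. We therefore do not count this estimate as a gain in precision.

## 5 Conclusion

At leading order in $1/m_b$, the charm width of a mixed $bcq$ baryon is linear in $\cos^2(\phi+30^\circ)$, to all orders in $\alpha_s$ and $1/m_c$. Its interference term is fixed by the two pure configurations. For $-60^\circ\le\phi\le0$, mixing can increase it by at most one third.

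Each charm–light pair in $\Xi_{cc}^{++}$ and $\Omega_c^0$ has the singlet probability of the unmixed $S_{bc}=1$ state. Their measured lifetimes can therefore replace the least certain parts of the HQE. We obtain $\tau(\Xi_{bc}^+)=0.359^{+0.043}_{-0.035}$ ps and $\tau(\Omega_{bc}^0)=0.237^{+0.034}_{-0.026}$ ps at the benchmark angles, with about half the uncertainty of the previous mixed-state predictions. The largest error on $\tau(\Xi_{bc}^+)$ is now experimental.

At these angles, mixing has a large effect only on $\Xi_{bc}^0$. A more precise prediction for that state requires the $\Xi_{cc}^+$ lifetime, through Eq. (4.5).
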